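# When Can the Data Tell You How to Cluster?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design-based theory says that standard errors should be clustered at the level at which units were sampled or assigned to treatment. In observational studies that level is rarely known, and choosing it by a pretest distorts coverage. This article determines the cost of not knowing it. Potential outcomes are fixed and bounded. The design is one of $L$ candidates, which may have arbitrary dependence, non-nested clusters, very few clusters, or no overlap. I construct a confidence interval for the average treatment effect that is valid in finite samples under every candidate. If the true design has overlap and independent clusters with population shares $\omega_t$, the length is of order $(\sum_t\omega_t^2)^{1/2}$ plus the population share of the $\log L$ largest clusters. Both terms are unavoidable, for every profile of cluster sizes. With $m$ clusters of comparable size and $\log L=o(\sqrt m)$, there is no first-order cost: a recentered interval is uniformly valid and asymptotically no longer than the conventional interval based on the true clusters. This threshold is sharp.

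## 1. Introduction

Suppose a researcher has estimated the effect of a training program on earnings and must decide how to cluster. County, state, industry, cohort and their interactions are all defensible, and so is not clustering. The choice can change the standard error by a factor of twenty, as it does in the Census example of Abadie, Athey, Imbens and Wooldridge (2023, henceforth AAIW). They show that the right choice is determined by the design, that is, by how units were sampled and assigned. But the researcher did not assign the treatment. She has one vector of assignments and many hypotheses about how it arose.

Two remedies suggest themselves. The first is to test for the level of clustering and proceed as if the result were known. Dependence too weak to detect can still affect coverage, so this leads to over-rejection (Leeb and Pötscher, 2005; MacKinnon, Nielsen and Webb, 2023a). The second is to allow for the largest error possible under any design that cannot be rejected. This is expensive. Take $L$ orthogonal splits of $n$ units into halves, and let each candidate make treatment more likely in one half by a small multiple of $\sqrt{(\log L)/n}$. An unknown member of this family cannot be told apart from random assignment, yet it can bias the difference in means by order $\sqrt{\log L}$ standard errors.

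I show that both problems can be avoided by adjusting the point estimate. The article makes three contributions.

The first is the exact order of the cost of an unknown design. For any list of $L$ designs, Theorem 1 gives an interval that is valid under all of them. When the true design has overlap and $m$ independent clusters of comparable size, its length is of order
$$\frac1{\sqrt m}+\frac{\log L}{m}.$$
Nothing is assumed about the other candidates, and there is no model for the outcomes. Theorem 3 gives a matching lower bound. A corollary covers multiway and spatial dependence.

The second is an interval with no first-order loss. After recentering, the researcher may use normal critical values and the *smallest* conventional standard error among the many-cluster designs that the assignments do not reject (Theorem 2). The recentered estimator has, asymptotically, the distribution that the usual estimator has under the true design. This holds when $\log L=o(\sqrt m)$, and no procedure achieves it for all lists with $\log L$ of order $\sqrt m$.

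The third concerns AAIW's partially clustered assignment. Suppose the partition is one of $\exp(o(\sqrt n))$ candidates, cluster sizes are arbitrary, and assignment probabilities have an unknown distribution supported away from zero and one. Then a single estimator with an *unclustered* standard error gives uniformly valid intervals of length $O(n^{-1/2})$ (Theorem 4).

Design-based standard errors for general dependence, such as those of Klosin and Roth (2026), take the design as known. Ibragimov and Müller (2016) and MacKinnon, Nielsen and Webb (2023b) test a fine clustering against a coarse one that is assumed valid. Cai (2021) learns clusters from long panels, and Cao, Hansen, Kozbur and Villacorta (2021) learn them from an observed distance. These last four papers restrict the dependence of the outcome errors or scores.

The closest results concern independent observations with an unknown propensity score. Wang and Shah (2020) obtain root-$n$ inference with arbitrary outcome regressions and a sparse logistic propensity score. Their method makes residuals nearly orthogonal to the possible errors in the score. Kim et al. (2022) use the same principle for general classes of scores. Cai and Guo (2017) and Gu, Yin, Cai and Fan (2026) establish related second-order remainders. Heng, Shen and Guo (2026) study unknown propensity scores in finite populations. I borrow the orthogonality principle. The difficulty here is that the dependence itself is unknown, so the effective sample size is unknown and there are no independent subsamples for cross-fitting.

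The construction also uses sequential weighting (Raj, 1956), augmented weighting (Robins, Rotnitzky and Zhao, 1994), defensive forecasting (Vovk, Takemura and Shafer, 2005), the product weights of Cesa-Bianchi, Mansour and Stoltz (2007), and conditioning on selection (Fithian, Sun and Taylor, 2014).

## 2. A Framework for Unknown Clustering

### 2.1. The Population

There are $n$ units with fixed potential outcomes $y_i(0),y_i(1)\in[0,1]$. Let $\mu_w=n^{-1}\sum_i y_i(w)$. The estimand is $\tau=\mu_1-\mu_0$.

### 2.2. The Sampling and Assignment Process

Let $Z_i=w$ if unit $i$ is sampled and receives treatment $w\in\{0,1\}$, and let $Z_i=*$ if it is not sampled. The researcher observes $Z=(Z_1,\dots,Z_n)$ and the outcomes $y_i(Z_i)$ of the sampled units. A *design* is any distribution of $Z$.

In AAIW's design, clusters and then units are sampled independently. Each cluster draws a probability $A$ from a distribution $F$, and its units are treated independently with probability $A$.

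A *clustering* is an ordered partition $\mathcal B=(B_1,\dots,B_m)$ of the units. Write
$$\omega_t=|B_t|/n,\qquad \omega_{\max}=\max_t\omega_t,\qquad s=\Big(\sum_t\omega_t^2\Big)^{1/2}.$$
Let $\Omega_k$ be the sum of the $k$ largest $\omega_t$, with $\Omega_k=1$ if $k>m$.

A design $Q$ has **$\eta$-overlap along $\mathcal B$**, where $\eta>0$, if
$$Q(Z_i=w\mid Z_{B_1},\dots,Z_{B_{t-1}})\ge\eta$$
almost surely, for all $t$, $i\in B_t$ and $w\in\{0,1\}$. There are two leading cases.

- Clusters are independent and $Q(Z_i=w)\ge\eta$. Dependence within clusters is unrestricted.
- The $Z_i$ are independent given some latent variables, with conditional probabilities at least $\eta$ for each arm. The latent variables may be nested effects, crossed effects, or a spatial field. Overlap then holds along single units, so $s=n^{-1/2}$ and $\Omega_k\le k/n$.

### 2.3. The Candidate Designs

The true design belongs to a known list $P_1,\dots,P_L$, which is otherwise arbitrary. An interval has *coverage $1-\alpha$ on the list* if it contains $\tau$ with at least that probability for every $P_l$ and all potential outcomes.

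Coverage extends to mixtures of the listed designs, and falls by at most $\beta$ at total variation distance $\beta$ from such a mixture. Unknown parameters can therefore be placed on a grid. For example, take $L_0$ partitions, each with a bounded $d$-parameter family of designs that is Lipschitz in total variation with a constant polynomial in $n$. Then $\beta=1/n$ requires only $\log L=\log L_0+O(d\log n)$.

Let $\bar P=L^{-1}\sum_lP_l$. For $\gamma\in(0,1)$, the *plausible* designs are
$$\mathcal J=\{j:P_j(Z)\ge\gamma\bar P(Z)\}.$$
This is the usual mixture likelihood ratio confidence set. It is never empty, and directly from its definition,
$$P_l(l\notin\mathcal J)\le\gamma,\qquad P_l(Z)\le (L/\gamma)P_j(Z)\quad\text{for all }l\text{ and all }j\in\mathcal J.\tag{1}$$

## 3. The Recentered Estimator and Its Variance

### 3.1. The Estimator

Fix a working design $Q$ with $\eta$-overlap along $\mathcal B$. Index potential outcomes by $a=(i,w)$, and let $\mathcal A_t=B_t\times\{0,1\}$. For $a\in\mathcal A_t$, put
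$$y_a=y_i(w),\qquad u_a=y_a-\mu_w,\qquad d_a=2w-1,\qquad I_a=1\{Z_i=w\},$$
$$q_a=Q(I_a=1\mid Z_{B_1},\dots,Z_{B_{t-1}}),\qquad H_a=I_a/q_a.$$
The estimator is
$$\hat\tau=\frac1n\sum_a d_a\{g_a+H_a(y_a-g_a)\},\tag{2}$$
where $g_a\in[0,1]$ is a forecast computed from the data in earlier clusters.

Write $y_t,u_t,g_t$ for the vectors indexed by $\mathcal A_t$. Let $\Lambda_t$ be the covariance matrix of $(d_aH_a/n)_{a\in\mathcal A_t}$ under $Q$, given the earlier clusters. Let $\hat\mu_w$ be the $H$-weighted mean outcome in arm $w$, or zero if the arm is empty. Define
$$V=\sum_t u_t'\Lambda_tu_t,\qquad \hat V=\sum_t\Big(\frac1n\sum_{a=(i,w)\in\mathcal A_t}d_aH_a(y_a-\hat\mu_w)\Big)^2.$$
In AAIW's design, $V$ is their variance for the least squares estimator, divided by the expected sample size. The statistic $\hat V$ is then the conventional cluster variance estimator, with expected arm sizes in the denominators.

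The forecasts can reduce the variance of (2) by a random amount, which can destroy normality. The following randomization restores it. With $G$ standard normal and independent of the data, let
$$\tilde\tau=\hat\tau+\hat D^{1/2}G,\qquad \hat D=\sum_t(g_t-\hat\mu)'\Lambda_t(g_t-\hat\mu),\tag{3}$$
where $\hat\mu$ has entry $\hat\mu_w$ at $(i,w)$.

### 3.2. Its Distribution When the Working Design Is Wrong

**Proposition 1.** *Let $k\ge2$ be an integer. Let $R_1,\dots,R_N$ be any designs with $N\le e^k$ and $R_l\le e^kQ$ pointwise.*

*(a) There is a forecasting rule such that, for all $l$, all potential outcomes and all $x>0$,*
$$R_l\Big(|\hat\tau-\tau|>\frac{s\sqrt{2x}}{\eta}+\frac{15\,\Omega_k}{\eta^2}\Big)\le2e^{-x}+3e^{-k}.$$

*(b) There is a forecasting rule with the following property for all $l$ and all potential outcomes. Suppose $v\ge0$ and $\varepsilon\in(0,1]$ are constants with $k\omega_{\max}\le\varepsilon s$ and $E_{R_l}|V-v|\le\varepsilon s^2$. Then, for either sign, all real $x$ and all $h>0$,*
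$$R_l\big(\pm(\tilde\tau-\tau)>x+hs\big)\le\Pr(\sqrt v\,G>x)+C\Big(\frac{\sqrt\varepsilon}{h}+\frac{\varepsilon}{h^3}\Big),\tag{4}$$
$$E_{R_l}\Big|\hat V-V-\sum_t\omega_t^2(\tau_t-\tau)^2\Big|\le C\varepsilon s^2.\tag{5}$$
*Here $\tau_t$ is the average effect in $B_t$, and $C$ depends only on $\eta$.*

All proofs are in the appendix.

### 3.3. Discussion

Let $p_a$ be the analogue of $q_a$ under the true design. The accumulated conditional bias of (2) is
$$\frac1n\sum_a d_a\Big(\frac{p_a}{q_a}-1\Big)(y_a-g_a).$$
The likelihood ratio bound limits the sum over clusters of the squared discrepancies between $p$ and $q$ to order $k$. With fixed forecasts, the bias can then be of order $s\sqrt k$, as in the example of Section 1.

The forecasting rule makes the observed residuals nearly orthogonal to the discrepancies of all candidates at once. What remains is quadratic in the discrepancies, and of order at most $k\omega_{\max}$. The forecasts need not be accurate, which is why no outcome model is required.

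## 4. Two New Confidence Intervals

Both intervals select a plausible design $\hat\jmath$ using $Z$ alone. Given $\hat\jmath=j$, the distribution of $Z$ is one of the conditional designs $P_l(\cdot\mid\hat\jmath=j)$. These may have complicated dependence and no overlap. Proposition 1 allows both, so it can be applied to them with $Q=P_j$.

### 4.1. The Case of Arbitrary Designs

**Theorem 1.** *Let $\alpha\in(0,1)$ and $k=\lceil2\log(4L/\alpha)\rceil$. Define*
$$\rho_l=\min\Big\{\frac{s\sqrt{2\log(4/\alpha)}}{\eta}+\frac{15\,\Omega_k}{\eta^2}\Big\},$$
*where the minimum is over all $(\mathcal B,\eta)$ such that $P_l$ has $\eta$-overlap along $\mathcal B$, and $\rho_l=\infty$ if there are none. There is an interval with coverage $1-\alpha$ on the list whose half-length, under each $P_l$, is at most $\rho_l$ with probability at least $1-\alpha/4$.*

The bound under $P_l$ depends on the other candidates only through their number. In particular, including a design with two clusters does not force the researcher to pay for having only two clusters.

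Multiway cluster sampling and some spatial designs lack overlap along any fine partition. They usually have a sparse *dependency graph*: a graph on the units such that $Z_S$ and $Z_T$ are independent whenever $S$ and $T$ are disjoint and no edge joins them.

**Corollary 1.** *Fix $\eta$ and $\alpha$. There is an interval with coverage $1-\alpha$ on the list with the following property. If $P_l(Z_i=w)\ge\eta$ for all $i,w$, and $P_l$ has a dependency graph with all degrees less than $\nu$, then with $P_l$-probability at least $1-\alpha$ its length is at most*
$$C(\eta,\alpha)\Big(\sqrt{\frac\nu n}+\frac{\nu\log(2L)}{n}\Big).$$

### 4.2. The Case with Many Independent Clusters

Fix $\eta$ and $\varepsilon\in(0,1/4]$. Set $\gamma=\varepsilon$ and $k=\lceil2\log(L/\varepsilon)\rceil$. Call $P_j$ *regular* if it comes with a clustering $\mathcal B_j$ such that

1. its clusters are independent under $P_j$;
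2. $P_j(Z_i=w)\ge\eta$ for all $i,w$;
3. $k\omega_{\max}\le\varepsilon s$.

Let $s_j,V_j,\hat V_j$ be the quantities defined above for $(P_j,\mathcal B_j)$. By independence, $V_j$ is nonrandom. Let $z$ be the $1-\alpha/2$ normal quantile.

**Theorem 2.** *There is an estimator $\tilde\tau$ of the form (3) for which the interval*
$$\tilde\tau\ \pm\min_{j\in\mathcal J,\ j\text{ regular}}\big(z\hat V_j^{1/2}+\varepsilon^{1/4}s_j\big)\tag{6}$$
*has the following properties. An empty minimum is infinite, and $C$ depends only on $\eta$ and $\alpha$.*

*(a) Its coverage on the whole list, including the designs that are not regular, is at least $1-\alpha-C\varepsilon^{1/4}$.*

*(b) If the true design $P_l$ is regular, its half-length is at most $z\hat V_l^{1/2}+\varepsilon^{1/4}s_l$ with probability at least $1-\varepsilon$.*

*(c) If the true design $P_l$ is regular, the distribution of $(\tilde\tau-\tau)/s_l$ is within Lévy distance $C\varepsilon^{1/4}$ of $N(0,V_l/s_l^2)$.*

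For $m$ clusters of comparable size, $\omega_{\max}/s$ is of order $m^{-1/2}$. So $\varepsilon$ can be taken to zero whenever $m\to\infty$ and $\log L=o(\sqrt m)$. The term $\varepsilon^{1/4}s_l$ is then negligible if $V_l/s_l^2$ is bounded away from zero, as it is under AAIW's nondegeneracy conditions. Thus (6) is asymptotically no longer than the conventional interval of a researcher who is told the true design.

The randomization can be dropped. Given the data, the added noise is symmetric, so centering (6) at $\hat\tau$ at most doubles the probability of noncoverage. At the 95 percent level it suffices to replace 1.96 by 2.25.

### 4.3. A Lower Bound

**Theorem 3.** *Let $\alpha\le1/10$. Take any clustering with $\omega_1\ge\dots\ge\omega_m$, and any $1\le k\le m$. Let $P_0$ sample every unit and treat whole clusters independently with probability $1/2$. There is a list, consisting of $P_0$ and $2^k$ further designs, for which the following holds.*

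*Every interval with coverage $1-\alpha$ on the list, randomized or not, has for some potential outcomes length at least $(s+\Omega_k)/410$ with $P_0$-probability at least $1/3$. If $\Omega_k^2\ge1600\sum_{t\le k}\omega_t^2$, the same holds with length $\Omega_k/8$ and with potential outcomes that vanish outside $B_1,\dots,B_k$.*

Because $\Omega_{rk}\le r\Omega_k$ for integers $r\ge1$, this matches Theorem 1 for every profile of cluster sizes, up to a constant depending on $\alpha$ and $\eta$.

The threshold in Theorem 2 is also sharp. Take $m$ equal clusters and $k$ of order $\sqrt m$. The second assertion forces a length of order $s$ at outcomes for which $\hat V^{1/2}=O_p(\sqrt k/m)=o_p(s)$. No valid interval can then have half-length $z\hat V^{1/2}+o_p(s)$.

## 5. The Case of Partially Clustered Assignment

Consider AAIW's design with all clusters sampled. Fix $\eta_0\in(0,1/2)$. Three things are unknown: the unit sampling probability $\pi\in[\eta_0,1]$, the distribution $F$ on $[\eta_0,1-\eta_0]$, and the partition, which is one of $L_0$ given partitions. The number and sizes of the clusters are unrestricted.

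**Theorem 4.** *Suppose $\log L_0=o(\sqrt n)$. There are an estimator (3), with every unit as its own cluster, and constants $h_n\to0$, such that*
$$\tilde\tau\pm\big(z\hat V^{1/2}+h_nn^{-1/2}\big)$$
*has coverage at least $1-\alpha-o(1)$, uniformly over $\pi$, $F$, the partition and the potential outcomes. Always $\hat V\le1/(\eta_0^4n)$. If $F$ is a point mass at $\theta$, then*
$$n\pi\hat V-\frac1n\sum_i\Big(\frac{u_{(i,1)}^2}{\theta}+\frac{u_{(i,0)}^2}{1-\theta}\Big)\overset{p}{\longrightarrow}0.$$

The average in the last display is AAIW's robust variance. So when assignment is not clustered, protection against all $L_0$ partitions is free to first order. When it is clustered, least squares can converge as slowly as $m^{-1/2}$, while this interval retains length $O(n^{-1/2})$. Stratification attains that rate if the partition is known and its clusters are large. Theorem 4 needs neither condition.

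## 6. Implications for Practice

First, the evidence about how to cluster should come from the assignments. The interval (6) uses them to decide which levels are admissible. Comparing standard errors is legitimate after that screening and the recentering.

Second, the candidates need not be nested, and no coarsest valid level has to be specified. The main requirement is that the list contain the truth, up to mixing and small errors in total variation. A long list is cheap, since its cost grows with the logarithm of its length.

Third, when treatment varies enough within clusters, dependence need not slow convergence. Weighting each unit by its assignment probability given the earlier units removes the need to cluster.

These results have limits. They use known bounds on the outcomes and a known list of population units. The asymptotic statements hold $\eta$ fixed, and the finite-sample constants are conservative. I do not claim that the general procedures are computationally efficient. One case is simple: if all candidates have $\eta$-overlap along single units, take $Q=\bar P$ and skip the selection. Given each candidate's predictive probabilities, the estimator of Proposition 1(a) then takes $O(nL)$ operations.

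## 7. Conclusion

The design determines the right standard error, but the researcher need not know the design. Uncertainty among $L$ arbitrary candidates costs, up to constants, as much as losing the data from the $\log L$ largest clusters. When that loss is small relative to sampling error, the level of clustering can be chosen from the data. Efficient implementations and sharp bounds for vanishing sampling probabilities remain open.

# Appendix

## A.1. Setting and Two Lemmas

Sections A.1–A.3 use the setting of Proposition 1. The *past* at step $t$ is $(Z_{B_1},\dots,Z_{B_{t-1}})$. Since potential outcomes are fixed, it determines all earlier data.

For $a\in\mathcal A_t$, let $p_{l,a}=R_l(I_a=1\mid\text{past})$. Let $\delta_{l,t}$ be the total variation distance between the conditional laws of $Z_{B_t}$ under $R_l$ and $Q$. At a past of $R_l$-probability zero, define the first law to equal the second. Thus $|p_{l,a}-q_a|\le\delta_{l,t}\le1$.

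When $R=R_l$ is the true design, I drop the index $l$. Expectation under $R$ is $E$. Conditional expectations given the past are $E_t$ under $R$ and $E_t^Q$ under $Q$. Constants $C$ depend only on $\eta$ and, where relevant, $\alpha$. Overlap forces $\eta\le1/2$, and each unit is observed in at most one arm, so
$$\sum_{a\in\mathcal A_t}H_a\le|B_t|/\eta,\qquad\sum_{a\in\mathcal A_t}|H_a-1|\le|B_t|/\eta.\tag{A.1}$$

**Lemma A.1.** *Let $\Delta=\sum_t\delta_t^2$. Then $E\Delta\le k$ and $R(\Delta>3k)\le e^{-k}$. If $\phi_t$ is a function of $(Z_{B_1},\dots,Z_{B_t})$ with $|\phi_t|\le c_t$ for constants $c_t$, then*
$$E\Big|\sum_t(\phi_t-E_t^Q\phi_t)\Big|\le3\Big(k\sum_tc_t^2\Big)^{1/2}.\tag{A.2}$$

*Proof.* Let $R^{(t)}$ and $Q^{(t)}$ be the two conditional laws. By the standard inequality between Hellinger affinity and total variation,
$$E_t\sqrt{Q^{(t)}(Z_{B_t})/R^{(t)}(Z_{B_t})}\le\sqrt{1-\delta_t^2}\le e^{-\delta_t^2/2}.$$
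Iterating gives $E[\sqrt{Q(Z)/R(Z)}\,e^{\Delta/2}]\le1$, so $Ee^{\Delta/2}\le e^{k/2}$. Jensen's and Markov's inequalities give the first two claims.

The martingale $\sum_t(\phi_t-E_t\phi_t)$ has variance at most $\sum_tc_t^2$. Also $|E_t\phi_t-E_t^Q\phi_t|\le2c_t\delta_t$. Cauchy–Schwarz gives (A.2). ∎

A *test* specifies at each step, from the earlier data, a continuous map $f_t:[0,1]^{\mathcal A_t}\to\mathbb R^{\mathcal A_t}$. Its *score* is the observable quantity
$$\xi_t=\sum_{a\in\mathcal A_t}f_{t,a}(g_t)H_a(y_a-g_a).$$

**Lemma A.2.** *Given $N'$ tests whose scores always lie in $[-1/2,1/2]$, there is a forecasting rule under which every test satisfies, for every realization,*
$$\Big|\sum_t\xi_t\Big|\le\log(2N')+\sum_t\xi_t^2.$$

*Proof.* For test $j$, let $K_{j,t}^\pm=\prod_{r\le t}(1\pm\xi_{j,r})>0$. At step $t$, put
$$\Phi(g)=\sum_j(K_{j,t-1}^+-K_{j,t-1}^-)f_{j,t}(g).$$
The map that clips $g+\Phi(g)$ coordinatewise to $[0,1]$ has a fixed point by Brouwer's theorem. Let $g_t$ be the lexicographically smallest one. Then $g_a=1$ if $\Phi_a(g_t)>0$, and $g_a=0$ if $\Phi_a(g_t)<0$. Hence $\Phi_a(g_t)(y_a-g_a)\le0$ for every $a$.

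The total $\sum_j(K_j^++K_j^-)$ changes at step $t$ by $\sum_a\Phi_a(g_t)H_a(y_a-g_a)\le0$. It starts at $2N'$, so every $K_{j,m}^\pm\le2N'$. Take logarithms and use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. ∎

Below, $N'\le N+3$, so $\log(2N')\le1.6k$.

## A.2. Proof of Proposition 1(a)

Write $\hat\tau-\tau=\sum_tX_t$, where
$$X_t=\frac1n\sum_{a\in\mathcal A_t}d_a(H_a-1)(y_a-g_a),\qquad b_t=E_tX_t=\frac1n\sum_{a\in\mathcal A_t}d_a\Big(\frac{p_a}{q_a}-1\Big)(y_a-g_a).$$
By (A.1), $|X_t|\le\omega_t/\eta$. Let $M=\sum_t(X_t-b_t)$. The Azuma–Hoeffding inequality gives
$$R(|M|>s\sqrt{2x}/\eta)\le2e^{-x}.\tag{A.3}$$

Fix $\bar\omega>0$, and call cluster $t$ small if $\omega_t\le\bar\omega$. For each $l$, use the test
$$f_{l,t,a}=\frac{\eta^2}{2\bar\omega n}\,d_a\Big(\frac{p_{l,a}}{q_a}-1\Big)\tag{A.4}$$
on small clusters, and zero on the others. By (A.1), its score is at most $\delta_{l,t}/2$ in absolute value, so Lemma A.2 applies.

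Let $\xi_t$ be the score for the true design. Since $E_tH_a=1+(p_a/q_a-1)$, on a small cluster
$$\Big|E_t\xi_t-\frac{\eta^2}{2\bar\omega}b_t\Big|\le\frac{\eta^2}{2\bar\omega n}\sum_{a\in\mathcal A_t}\Big(\frac{p_a}{q_a}-1\Big)^2\le\delta_t^2.$$
Together with Lemma A.2, this yields
$$\frac{\eta^2}{2\bar\omega}\Big|\sum_{t\text{ small}}b_t\Big|\le1.6k+\frac54\Delta+\Big|\sum_t(\xi_t-E_t\xi_t)\Big|.\tag{A.5}$$
By Hoeffding's lemma, $\exp\{\pm\sum_t(\xi_t-E_t\xi_t)-\Delta/8\}$ has expectation at most one. So, outside an event of probability $3e^{-k}$, the last term of (A.5) is at most $k+\Delta/8$ and $\Delta\le3k$. The right side of (A.5) is then at most $7k$.

Take $\bar\omega=\Omega_k/k$. The small clusters contribute at most $14\Omega_k/\eta^2$ to $|\sum_tb_t|$. Fewer than $k$ clusters are not small, and they contribute at most $\Omega_k/\eta$. Combine these bounds with (A.3). ∎

## A.3. Proof of Proposition 1(b)

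Use the tests (A.4) with $\bar\omega=\omega_{\max}$, and three more:
$$f_t(g)=\lambda\Lambda_tx,\qquad x\in\{g,e_0,e_1\},\qquad\lambda=\frac{\eta^2}{4\omega_{\max}s},$$
where $e_w$ is the indicator vector of arm $w$. Entries of $\Lambda_t$ are at most $1/(\eta n^2)$ in absolute value. By (A.1), the new scores are bounded in absolute value by $2\lambda\omega_t^2/\eta^2\le\omega_t/(2s)\le1/2$.

*Step 1: bias.* Taking expectations in (A.5) gives
$$E\Big|\sum_tb_t\Big|\le Ck\omega_{\max}\le C\varepsilon s.\tag{A.6}$$

*Step 2: the variance estimator.* Let $S_w=n^{-1}\sum_iH_{(i,w)}u_{(i,w)}$ and $T_w=n^{-1}\sum_iH_{(i,w)}$. We have $T_w(\hat\mu_w-\mu_w)=S_w$ and $|\hat\mu_w-\mu_w|\le1$. Therefore
$$|\hat\mu_w-\mu_w|\le|S_w|+|T_w-1|.\tag{A.7}$$
By (A.2), the right side has expectation at most $Cs\sqrt k$. This is at most $C\varepsilon$, because $s^2\le\omega_{\max}$.

Let $V^\circ$ and $D$ be $\hat V$ and $\hat D$ with $\mu$ in place of $\hat\mu$. Then
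$$|\hat V-V^\circ|+|\hat D-D|\le Cs^2\max_w|\hat\mu_w-\mu_w|.\tag{A.8}$$
The $t$th term of $V^\circ$ is at most $\omega_t^2/\eta^2$. Its conditional mean under $Q$ is $u_t'\Lambda_tu_t+\omega_t^2(\tau_t-\tau)^2$. Since $\sum_t\omega_t^4\le\omega_{\max}^2s^2$, (A.2) and (A.8) prove (5).

*Step 3: the total variance.* For each new test, $E_t^Q\xi_t=\lambda x_t'\Lambda_t(y_t-g_t)$, where $x_t$ is $g_t$, $e_0$ or $e_1$. Lemma A.2 and (A.2) give
$$E\Big|\sum_tx_t'\Lambda_t(y_t-g_t)\Big|\le Ck/\lambda\le C\varepsilon s^2.$$
Expand $V$ using $u_t=(y_t-g_t)+(g_t-\mu_0e_0-\mu_1e_1)$. The last display controls the cross term, so
$$E\Big|V-D-\sum_t(y_t-g_t)'\Lambda_t(y_t-g_t)\Big|\le C\varepsilon s^2.$$
The $t$th summand is the conditional variance of $X_t$ under $Q$. It differs by at most $C\omega_t^2\delta_t$ from the conditional variance $\sigma_t^2$ under $R$. Put $U_t=\sum_{r\le t}\sigma_r^2$. Lemma A.1, (A.8) and the hypothesis on $v$ give
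$$E|U_m+\hat D-v|\le C\varepsilon s^2.\tag{A.9}$$

*Step 4: normal approximation.* I stop the martingale and complete its variance, as in Bolthausen (1982). Let $M_t^*$ and $U_t^*$ be the partial sums of $X_r-b_r$ and $\sigma_r^2$ over those $r\le t$ with $U_r\le v$. This condition is determined by the past, so $M^*$ is a martingale. Moreover,
$$U_m^*\le v,\qquad0\le U_m-U_m^*\le(U_m-v)_++\omega_{\max}^2/\eta^2.$$
Since $\hat D\ge0$, (A.9) implies
$$E(M-M_m^*)^2=E(U_m-U_m^*)\le C\varepsilon s^2,$$
$$E\big(\hat D^{1/2}-(v-U_m^*)^{1/2}\big)^2\le E|\hat D-v+U_m^*|\le C\varepsilon s^2.$$
With (A.6), it follows that
$$E\big|\tilde\tau-\tau-M_m^*-(v-U_m^*)^{1/2}G\big|\le C\sqrt\varepsilon\,s.\tag{A.10}$$

Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to zero below $x$ and one above $x+hs$, with $|\chi'|\le C/(hs)$ and $|\chi'''|\le C/(hs)^3$. Let $\psi(\zeta,r)=E\chi(\zeta+\sqrt r\,G)$.

Given the past, $\psi(M_{t-1}^*,v-U_{t-1}^*)$ is the mean of $\psi(M_{t-1}^*+G_t,v-U_t^*)$, where $G_t$ is centered normal with variance $U_t^*-U_{t-1}^*$. The variable $G_t$ has the same first two conditional moments as $M_t^*-M_{t-1}^*$. Taylor's theorem gives
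$$\big|E_t\psi(M_t^*,v-U_t^*)-\psi(M_{t-1}^*,v-U_{t-1}^*)\big|\le C\omega_t^3/(hs)^3.$$
Since $\sum_t\omega_t^3\le\varepsilon s^3$, summing over $t$ gives
$$\big|E\chi\big(M_m^*+(v-U_m^*)^{1/2}G\big)-E\chi(\sqrt v\,G)\big|\le C\varepsilon/h^3.$$
Together with (A.10), this proves (4) for the plus sign. The minus sign is identical. ∎

## A.4. Proofs of Theorem 1 and Corollary 1

*The selection argument.* Let $\hat\jmath\in\mathcal J$ be any function of $Z$, and let $k=\lceil2\log(L/\gamma)\rceil$. Call $(l,j)$ *retained* if $P_l(\hat\jmath=j)\ge\gamma/L$. Under $P_l$, the pair $(l,\hat\jmath)$ is retained with probability at least $1-\gamma$. For a retained pair, (1) gives
$$P_l(\cdot\mid\hat\jmath=j)\le(L/\gamma)^2P_j\le e^kP_j.$$
For each $j$, build the estimator of Proposition 1 with $Q=P_j$ and these conditional designs, of which there are at most $L$. Use it when $\hat\jmath=j$. The conclusions of the proposition then hold under $P_l$, conditionally on $\hat\jmath=j$, for every retained pair.

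*Theorem 1.* Take $\gamma=\alpha/4$, and let $\hat\jmath$ minimize $\rho_j$ over $\mathcal J$. Use the clustering that attains $\rho_{\hat\jmath}$ and report $\hat\tau\pm\rho_{\hat\jmath}$, or the whole line if $\rho_{\hat\jmath}=\infty$. By Proposition 1(a) with $x=\log(4/\alpha)$, noncoverage has probability at most $\gamma+\alpha/2+3e^{-k}\le\alpha$. If $l\in\mathcal J$, then $\rho_{\hat\jmath}\le\rho_l$, so (1) gives the length bound. ∎

*Corollary 1.* Run the selection argument with $\gamma=\alpha/8$. Among the plausible designs with marginal probabilities at least $\eta$, select one with the smallest integer degree bound $\nu\ge2$. If there is none, report the whole line.

Draw an independent set $S$ in its dependency graph, independently of $Z$, by the marking device of Luby (1986). Add private dummy neighbors so that each unit has exactly $\nu-1$ neighbors. Mark vertices independently with probability $1/\nu$. Let $S$ contain the marked units with no marked neighbor. Each unit is in $S$ with probability $r=\nu^{-1}(1-1/\nu)^{\nu-1}\in[1/(e\nu),1/\nu]$.

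The inclusion indicators of adjacent units have covariance $-r^2$. For nonadjacent units with $c$ common neighbors, the covariance is
$$r^2\{(1-1/\nu)^{-c}-1\}\in[0,\,2r^2c/(\nu-1)].$$
For a given unit, the values of $c$ sum to at most $(\nu-1)^2$. The absolute row sums of the covariance matrix are therefore at most $4r$.

Apply Chebyshev's inequality to $|S|$ and to $\sum_{i\in S}(y_i(1)-y_i(0)-\tau)$. If $nr$ exceeds a constant, then with probability at least $1-\alpha/2$ we have $|S|\ge nr/2$, and the average effect in $S$ is within $C\sqrt{\nu/n}$ of $\tau$. For smaller $nr$, report $[-1,1]$.

Given $S$, the $Z_i$ with $i\in S$ are independent under the selected design. The domination above passes to the marginal laws on $S$. Proposition 1(a), applied to $S$ with singleton clusters and $x=\log(8/\alpha)$, estimates the average effect in $S$ to within $C(|S|^{-1/2}+k/|S|)$. Including selection, this fails with probability at most $\alpha/2$. Add the two errors, and use (1) for the length bound. ∎

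## A.5. Proof of Theorem 2

The remaining point is that all plausible regular designs imply nearly the same variance.

**Lemma A.3.** *Fix the potential outcomes and any $l$. With $P_l$-probability at least $1-18\varepsilon^3$, all regular $j,j'\in\mathcal J$ satisfy*
$$\hat V_j\ge V_j-C\varepsilon s_j^2,\qquad|V_j-V_{j'}|\le C\varepsilon\max(s_j,s_{j'})^2.$$

*Proof.* Let $q_a^j=P_j(I_a=1)$, and let $E_j$ denote expectation under $P_j$. For a partition $\mathcal C$, define
$$\Gamma(\mathcal C,j)=\sum_{B\in\mathcal C}\Big(\frac1n\sum_{a\in B\times\{0,1\}}d_a(I_a/q_a^j-1)u_a\Big)^2.$$
Write $\wedge$ for common refinement. Under $P_j$, the inner summands have mean zero and are independent across the clusters of $\mathcal B_j$. Hence
$$E_j\Gamma(\mathcal B_j,j)=V_j,\qquad E_j\Gamma(\mathcal C,j)=E_j\Gamma(\mathcal C\wedge\mathcal B_j,j).\tag{A.11}$$

For each regular $j$, consider the following statistics, at most $9L$ in all:

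- $S_0,S_1,T_0,T_1$ and $V^\circ$ from Section A.3;
- for each regular $j'$, the statistic $n^{-1}\sum_a\operatorname{sign}(q_a^j-q_a^{j'})I_a$;
- for each regular $j'$, the statistics $\Gamma(\mathcal C,j)$ with $\mathcal C\in\{\mathcal B_j,\mathcal B_{j'},\mathcal B_j\wedge\mathcal B_{j'}\}$.

Changing $Z$ on cluster $t$ of $\mathcal B_j$ changes each statistic by at most $c\,\omega_t$. Here $c=C$ for the linear statistics, $c=C\omega_{\max}(\mathcal B_j)$ for $V^\circ$, and $c=C\omega_{\max}(\mathcal C)$ for $\Gamma(\mathcal C,j)$. By McDiarmid's inequality, each lies within $cs_j\sqrt k$ of its $P_j$-mean, except with $P_j$-probability $2e^{-2k}$.

By (1), the $P_l$-probability that one of these bounds fails for a plausible $j$ is at most $L\cdot(L/\varepsilon)\cdot18Le^{-2k}\le18\varepsilon^3$. Suppose none fails. The first claim follows from (A.7), (A.8) and $E_jV^\circ\ge V_j$.

For the second, let $s_*=\max(s_j,s_{j'})$, and write $\approx$ for equality up to $C\varepsilon s_*^2$. The sign statistic is close to its mean under both designs, so
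$$\frac1n\sum_a|q_a^j-q_a^{j'}|\le Cs_*\sqrt k.$$
Each of the three partitions has $\omega_{\max}(\mathcal C)\le\varepsilon s_*/k$. Thus
$$|\Gamma(\mathcal C,j)-\Gamma(\mathcal C,j')|\le C\omega_{\max}(\mathcal C)s_*\sqrt k\le C\varepsilon s_*^2.$$
With $\mathcal M=\mathcal B_j\wedge\mathcal B_{j'}$, (A.11) now gives
$$V_j\approx\Gamma(\mathcal B_j,j)\approx\Gamma(\mathcal B_j,j')\approx E_{j'}\Gamma(\mathcal B_j,j')=E_{j'}\Gamma(\mathcal M,j')\approx\Gamma(\mathcal M,j').$$
Symmetrically, $V_{j'}\approx\Gamma(\mathcal M,j)\approx\Gamma(\mathcal M,j')$. ∎

Let $\hat\jmath$ be a regular plausible design with the smallest $s_j$. If there is none, set $\tilde\tau=0$; the interval is then the whole line. Use the selection argument with Proposition 1(b), taking $v=V_j$ when $\hat\jmath=j$. Put $h=\varepsilon^{1/4}$. In (a) and (c) we may assume $\varepsilon$ is small, by enlarging $C$.

(a) On the event of Lemma A.3, every regular $j\in\mathcal J$ satisfies
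$$z\hat V_j^{1/2}+hs_j\ge zV_{\hat\jmath}^{1/2}+(h-C\sqrt\varepsilon)s_j\ge zV_{\hat\jmath}^{1/2}+hs_{\hat\jmath}/2.$$
By (4), for every retained pair, the conditional probability that $|\tilde\tau-\tau|$ exceeds the last expression is at most $\alpha+Ch$. Noncoverage therefore has probability at most $\alpha+Ch+\varepsilon+18\varepsilon^3$.

(b) This follows from (1).

(c) Consider the nonrandom set of regular $j$ for which $(l,j)$ is retained, $s_j\le s_l$, and $|V_j-V_l|\le C\varepsilon s_l^2$. By (1) and Lemma A.3, it contains $\hat\jmath$ with probability at least $1-C\varepsilon$. Given $\hat\jmath=j$ in this set, (4) puts $(\tilde\tau-\tau)/s_l$ within Lévy distance $Ch$ of $N(0,V_j/s_l^2)$. That law is within $Ch$ of $N(0,V_l/s_l^2)$. Average over $j$. ∎

## A.6. Proof of Theorem 3

For $x\in\{0,1\}^k$, define $P_x$ as follows. Sample every unit. Draw $A_0,A_1$ independently and uniformly from $\{1/4,3/4\}$. Then treat whole clusters independently, with probability $A_{x_t}$ for $t\le k$ and $1/2$ for $t>k$. Let $y^x$ have $y_i(1)=x_t$ for $i\in B_t$, $t\le k$, and all other potential outcomes zero.

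Compare two experiments, both with outcomes $y^x$.

1. The $x_t$ are independent Bernoulli$(1/2)$. The design is $P_x$ conditioned on $(A_0,A_1)=(1/4,3/4)$, an event of probability $1/4$.
2. The $x_t$ are independent Bernoulli$(3/4)$. The design is $P_0$.

In both, each cluster $t\le k$ is independently untreated with probability $1/2$, treated with outcome one with probability $3/8$, and treated with outcome zero with probability $1/8$. So the data have the same distribution. Noncoverage is at most $4\alpha$ in the first experiment and $\alpha$ in the second.

The estimand $\tau=\sum_{t\le k}\omega_tx_t$ has mean $\Omega_k/2$ in the first experiment and $3\Omega_k/4$ in the second. Suppose $\Omega_k^2\ge1600\sum_{t\le k}\omega_t^2$. By Chebyshev's inequality, in each experiment $\tau$ is within $\Omega_k/16$ of its mean with probability at least $0.96$. So, with probability at least $1-5\alpha-0.08>1/3$, the interval contains a point at most $9\Omega_k/16$ and a point at least $11\Omega_k/16$.

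The second experiment is an average over $x$. For some $y^x$, the length is therefore at least $\Omega_k/8$ with $P_0$-probability at least $1/3$. This proves the second assertion, and the first when $\Omega_k\ge40s$.

If $\Omega_k<40s$, use $P_0$ and let potential outcomes be constant within clusters, with the $2m$ values independent and uniform on $[0,1]$. Given the data, $\tau$ is a constant plus a sum of independent uniform variables on intervals of lengths $\omega_t$. Its density is log-concave with variance $s^2/12$.

A log-concave density on the line is bounded by the reciprocal of its standard deviation (Lovász and Vempala, 2007, Lemma 5.5). The probability that the interval covers $\tau$ and has length at most $s/10$ is therefore at most $\sqrt{12}/10<0.35$. So the length exceeds $s/10\ge(s+\Omega_k)/410$ with probability at least $0.55$. The same then holds for some fixed potential outcomes. ∎

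## A.7. Proof of Theorem 4

*Reduction to a list.* Call a cluster large if it has more than $n^{5/9}$ units. There are at most $n^{4/9}$ large clusters. Condition on their assignment probabilities; it suffices to prove coverage uniformly in these values. Round them, and $\pi$, to grids of mesh at most $n^{-2}$ within their permitted ranges. This changes the design by $O(1/n)$ in total variation.

For the other clusters, take a grid on $[\eta_0,1-\eta_0]$ that includes the endpoints, with mesh at most $\zeta=n^{-4/9}$ and $O(n^{4/9})$ points. Given $A=a$, round $A$ at random to an adjacent grid point $U$ with $EU=a$. Let $U'$ be an independent copy. In a cluster of size $b$, the chi-squared divergence of the rounded assignment law from Bernoulli$(a)^{\otimes b}$ satisfies
$$1+\chi^2=E\Big(1+\frac{(U-a)(U'-a)}{a(1-a)}\Big)^b\le\exp(Cb^2\zeta^4).$$
Here the base is nonnegative, and the fraction has mean zero and is bounded by $C\zeta^2$. The inequality follows from $1+x\le e^x$ and Hoeffding's lemma.

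The Kullback–Leibler divergence is thus at most $Cb^2\zeta^4$. By convexity, this remains true after averaging over $A$. Summing over clusters gives $Cn^{14/9}\zeta^4=Cn^{-2/9}$, so the total variation error tends to zero by Pinsker's inequality. Finally, round the masses of the distribution of $U$ to multiples of $n^{-2}$, at a further cost of $O(n^{-5/9})$.

List all resulting designs. Add the designs with independent, identically distributed $Z_i$ and with $(\pi,\theta)$ on the fine grids. The list has size $N$ with
$$\log N\le\log L_0+O(n^{4/9}\log n)=o(\sqrt n).$$
Every member has $\eta_0^2$-overlap along single units. So does their average $Q$, whose conditional probabilities are weighted averages of theirs. Every member is at most $NQ$. Apply Proposition 1(b) with $k=\max(2,\lceil\log N\rceil)$, for which $k\omega_{\max}/s=k/\sqrt n\to0$.

*Stability of the variance.* With singleton clusters,
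$$V=\frac1{n^2}\sum_i\Big\{\frac{u_{(i,1)}^2}{q_{(i,1)}}+\frac{u_{(i,0)}^2}{q_{(i,0)}}-(u_{(i,1)}-u_{(i,0)})^2\Big\}.$$
For a listed design $R$, let $V^R$ be the same expression with $p$ in place of $q$. Lemma A.1 gives $E|V-V^R|\le Cn^{-2}\sqrt{nk}=o(1/n)$.

Under $R$, the probability $p_{(i,w)}$ depends only on earlier units in the true cluster of $i$, and it is nonrandom in large clusters. By independence across clusters,
$$\operatorname{var}(V^R)\le Cn^{-4}n^{14/9}=o(n^{-2}).$$
The hypotheses of Proposition 1(b) therefore hold with $v=EV^R$ and a sequence $\varepsilon_n\to0$ that does not depend on $R$ or the outcomes.

*Conclusion.* Put $h_n=\varepsilon_n^{1/4}$. By (5) and Markov's inequality, $z\hat V^{1/2}\ge z\sqrt v-h_ns/2$, except with probability $Ch_n^2$. Then (4) gives coverage at least $1-\alpha-Ch_n$ on the list. The approximation above transfers this to the original model.

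Each term of $\hat V$ is at most $(n\eta_0^2)^{-2}$, which gives the bound on $\hat V$. If $F$ is a point mass, the design is within $O(1/n)$ of one of the added designs. For that design, $p_{(i,1)}=\pi\theta$ and $p_{(i,0)}=\pi(1-\theta)$ up to $O(n^{-2})$. The last assertion follows from (5) and $E|V-V^R|=o(1/n)$. ∎
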